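\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}

\numberwithin{equation}{section}

\begin{document}
\title[Well-posedness for stress-assisted diffusion]
{A short proof of local and global well-posedness\\ for stress-assisted diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two well-posedness theorems
of Lewicka and Mucha for stress-assisted diffusion. The dynamic problem
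reduces to one commutator estimate, and the quasi-static problem to one
explicit Fourier formula. We also show that two conditions used tacitly
in the original proofs cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and the main results.}

A gel absorbing a solvent, or an electrode taking up ions, swells
unevenly. The resulting stress deforms the body and in turn steers the
diffusion. Lewicka and Mucha \cite{LM} proved that two nonlinear models
of this feedback, one with inertia and one without, are well posed near
equilibrium. The purpose of this paper is to prove both results in a
simpler way.

\subsection{The model and the main results.}

The unknowns are a deformation $u(t,x)\in\R^3$ and a scalar field
$\phi(t,x)$, where $x\in\R^3$. For an energy density $W(\phi,F)$, the
dynamic model reads:
\begin{equation}\label{dyn}
u_{tt}=\Div \partial_FW(\phi,\nabla u),\qquad
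\phi_t=\Delta\,\partial_\phi W(\phi,\nabla u),
\end{equation}
and the quasi-static model is:
\begin{equation}\label{stat}
\Div \partial_FW(\phi,\nabla u)=0,\qquad
\phi_t=\Delta\,\partial_\phi W(\phi,\nabla u).
\end{equation}
The initial conditions and the orientation constraint are:
\begin{gather}
u(0)=u_0,\qquad u_t(0)=u_1,\label{in1}\\
\phi(0)=\phi_0,\label{in2}\\
\det\nabla u>0.\label{det}
\end{gather}

\begin{theorem}\label{th1}
Let $W$ satisfy the hypotheses of subsection \ref{ener}, with $D^4W$
Lipschitz near $(0,\Id)$. There is $\delta>0$, depending only on $W$,
with the following property. If $T>0$, $u_0-\id\in H^4$ and:
$$(1+T)\,\|(\phi_0,\nabla u_0-\Id,u_1)\|_{H^3}\leq\delta,$$
then \eqref{dyn}, \eqref{in1}--\eqref{det} has exactly one solution on
$[0,T]$ in the class:
\begin{equation}\label{class1}
\begin{aligned}
u-\id&\in L^\infty(0,T;H^4), &\qquad u_{tt}&\in L^\infty(0,T;H^2),\\
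\phi&\in L^\infty(0,T;H^3), & \phi_t&\in L^2(0,T;H^2).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $W$ satisfy the hypotheses of subsection \ref{ener}. There are
$r,\delta>0$, depending only on $W$, such that for
$\|\phi_0\|_{H^2}\leq\delta$ the problem \eqref{stat}, \eqref{in2},
\eqref{det} has exactly one global solution in the class:
\begin{equation}\label{class2}
\begin{aligned}
u-\id&\in L^\infty(\R_+;L^6), &\qquad \nabla^2u&\in L^2(\R_+;H^2),\\
\phi&\in L^\infty(\R_+;H^2), & \nabla\phi&\in L^2(\R_+;H^2),
\end{aligned}
\end{equation}
whose values lie near the equilibrium:
\begin{equation}\label{near}
|(\phi,\nabla u-\Id)|\leq r\quad\mbox{almost everywhere.}
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{LM}, with two conditions made
explicit that appear there only in the proofs. First, \cite{LM} assumes
$W\in\mathcal C^4$, but the proof of its Lemma 2.2 differentiates
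$D^4W$ and bounds the result. Second, uniqueness for \eqref{stat} is
obtained there in a small ball of a norm that controls \eqref{near}.
Proposition \ref{prop} below shows that the statements are false if
these conditions are omitted. In one respect Theorem \ref{th1} asks
less than the original: $\|u_0-\id\|_{L^2}$ need not be small.

\medskip

The proof of Theorem \ref{th1} runs as follows. Adding a null
Lagrangian to $W$ makes it convex near the equilibrium and does not
change the equations. The system \eqref{dyn} then becomes:
$$U_t=LV,\qquad V=D\eta(U),$$
where $\eta$ is uniformly convex and $L$ is a dissipative operator with
\emph{constant} coefficients. We estimate the derivatives of $V$
instead of those of $U$. Since $L$ commutes with differentiation, there
is just one commutator to bound (section \ref{sec2}). A frequency
cut-off in $L$ preserves this structure and gives a globally Lipschitz
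ordinary differential equation. This yields existence (section
\ref{sec3}), and the dissipativity of $L$ also yields uniqueness
(section \ref{sec4}). We thus avoid the third order expansions of
\cite{LM}, the nonlinear correction terms in its energy, the test
functions involving $(-\Delta)^{-1}$, and its two successive
approximations.

For Theorem \ref{th2} we iterate the linearization at the equilibrium,
as \cite{LM} does. We solve the linear problem by an explicit formula,
from which all the estimates can be read (section \ref{sec5}). This
replaces both the Galerkin construction and the energy estimates.

\subsection{The energy density $W$.}\label{ener}

Following \cite{LM}, we take $W:\R\times\R^{3\times3}\to[0,\infty]$ of
class $\mathcal C^4$ near $(0,\Id)$, and suppose that for some
$\gamma>0$ and all $(\phi,G)$:
\begin{equation}\label{ass}
\begin{gathered}
W(0,\Id)=0,\qquad DW(0,\Id)=0,\\
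D^2W(0,\Id):(\phi,G)^{\otimes2}\geq\gamma\big(\phi^2+|\sym G|^2\big).
\end{gathered}
\end{equation}
The motivating examples in \cite{LM} are the prestrain energies
$W_0(FB(\phi))+\frac12\phi^2$ and $W_0(B(\phi)F)+\frac12\phi^2$.
The next result is proved in the Appendix. It plays no part in the
proofs of the theorems.

\begin{proposition}\label{prop}
{\rm (i)} For each $\alpha\in(0,1)$ there are a density
$W\in\mathcal C^{4,\alpha}$ as above, and data
$(u_0-\id,u_1,\phi_0)$ arbitrarily small in $H^4\times H^3\times H^3$,
for which \eqref{dyn} has no solution in the class \eqref{class1}, for
any $T>0$.

{\rm (ii)} There are a density $W$ as above, and data $\phi_0$
arbitrarily small in $H^2$, for which \eqref{stat}, \eqref{in2},
\eqref{det} has two solutions in the class \eqref{class2}.
\end{proposition}

\subsection{Background and relation to previous works.}

We know of no proof of these theorems other than that of \cite{LM}.
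Later studies such as \cite{GGR, ABD} treat different couplings of
elasticity and diffusion. The closest general theory is that of
symmetric hyperbolic-parabolic systems, due to Kawashima \cite{Ka} and
Kawashima and Shizuta \cite{KS}. Serre \cite{Se} extended it to data in
$H^s(\R^d)$ with $s>1+d/2$, and Adogbo and Danchin \cite{AD} to
critical Besov spaces. For smooth $W$, this theory offers another route
to short-time existence once Lemma \ref{convex} is available. It
relies on a normal form separating the hyperbolic and parabolic
unknowns, and on an iteration through linear problems with variable
coefficients. Neither is needed here, and we use none of these results.

The individual devices below are classical; our contribution is to
combine them for these systems. Symmetrization by the entropy variables
$V=D\eta(U)$ goes back to Godunov \cite{Go} and to Friedrichs and Lax
\cite{FL}. Approximating in these variables, so as to keep the entropy
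balance, is familiar in numerical analysis \cite{Tad}. Null Lagrangians
were used to symmetrize elastodynamics in \cite{Qin, DST}; ours is the
one behind the usual proof of Korn's inequality on $\R^3$. The
frequency cut-off is Friedrichs' method, see \cite{Tay}, and section
\ref{sec4} is the relative entropy argument of Dafermos \cite{Da} and
DiPerna \cite{Di}. In section \ref{sec5}, the elimination of the
displacement in Fourier variables is standard in linear elasticity
\cite{Kh}, and combining bounds in a strong norm with contraction in a
weak one follows Kato \cite{Kato}.

\subsection{Notation.}

We write $w=u-\id$, $G=F-\Id$ and
$z=(\phi,G)\in\R\times\R^{3\times3}=\R^{10}$. The divergence of a
matrix field acts on its rows. Function spaces are over $\R^3$ unless
indicated, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$,
and $\|f\|_{H^k}^2=\sum_{|\alpha|\leq k}\|\partial^\alpha f\|_{L^2}^2$.
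A hat denotes the Fourier transform in $x$. Constants $C$ depend only
on $W$, and $a\simeq b$ means $C^{-1}a\leq b\leq Ca$.

\section{The a priori estimate.}\label{sec2}

We first replace $W$ by a globally convex density.

\begin{lemma}\label{convex}
There are $r\in(0,1)$, a symmetric positive definite matrix $M$ and a
function $\Phi:\R^{10}\to\R$, as regular as $W$ is near $(0,\Id)$, such
that:
\begin{itemize}
\item[(i)] $D\Phi(0)=0$, $\frac12M\leq D^2\Phi\leq\frac32M$ everywhere,
and $D^2\Phi=M$ at the origin and outside a compact set.
\item[(ii)] If a field $z=(\phi,\nabla w)$ satisfies $|z|\leq r$, then
\eqref{det} holds and:
$$\partial_\phi\Phi(z)=\partial_\phi W(\phi,\nabla u),\qquad
\Div\partial_G\Phi(z)=\Div\partial_FW(\phi,\nabla u).$$
\end{itemize}
\end{lemma}

\begin{proof}
The quadratic form $q(G)=(\tr G)^2-\tr(G^2)$ satisfies:
\begin{gather*}
\Div Dq(\nabla w)=2\Div\big((\Div w)\Id-(\nabla w)^T\big)=0,\\
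q(G)\geq|\skw G|^2-|\sym G|^2.
\end{gather*}
Expand $W(\phi,\Id+G)+\frac\gamma4q(G)=\frac12Mz\cdot z+R(z)$, where
$|D^jR(z)|\leq C|z|^{3-j}$ near $0$ for $j\leq2$. By \eqref{ass},
$Mz\cdot z\geq\frac\gamma2|z|^2$. Take
$\chi\in\mathcal C_c^\infty(\R^{10})$ equal to $1$ for $|z|\leq2$, and
set:
$$\Phi(z)=\tfrac12Mz\cdot z+\chi(z/r)R(z).$$
Then $|D^2\Phi-M|\leq Cr$, which gives (i) for small $r$. Part (ii)
follows from $r<1$ and $\Div Dq(\nabla w)=0$.
\end{proof}

All the nonlinear terms will be handled by two elementary inequalities.

\begin{lemma}\label{calc}
If $g$ and $Dg$ are Lipschitz and $\|z\|_{H^2}\leq1$, then:
\begin{equation}\label{prod}
\|g(z)f\|_{H^2}\leq C_g\big(|g(0)|+\|z\|_{H^2}\big)\|f\|_{H^2}.
\end{equation}
If $a$ is bounded, $f\in H^3$ and $|\alpha|\leq3$, then:
\begin{equation}\label{comm}
\|\partial^\alpha(af)-a\,\partial^\alpha f\|_{L^2}
\leq C\|\nabla a\|_{H^2}\|f\|_{H^2}.
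\end{equation}
\end{lemma}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give:
$$\|\partial^\beta h\,\partial^{\beta'}f\|_{L^2}\leq
C\|h\|_{H^2}\|f\|_{H^2}\qquad\mbox{for } |\beta|+|\beta'|\leq2.$$
By Leibniz' rule this proves \eqref{comm}, on taking $h=\nabla a$, and
shows that $H^2$ is an algebra. Finally,
$|\nabla^2(g(z))|\leq C_g(|\nabla^2z|+|\nabla z|^2)$, so
$\|g(z)-g(0)\|_{H^2}\leq C_g\|z\|_{H^2}$ and \eqref{prod} follows.
\end{proof}

Until the end of section \ref{sec4} we assume that $D^4W$ is Lipschitz
near $(0,\Id)$. Define:
\begin{gather*}
U=(\phi,G,v),\qquad \eta(U)=\Phi(\phi,G)+\tfrac12|v|^2,\\
V=D\eta(U)=(\mu,S,v),\qquad LV=(\Delta\mu,\nabla v,\Div S).
\end{gather*}
With $G=\nabla w$ and $v=u_t$, and as long as $|z|\leq r$, the problem
\eqref{dyn}, \eqref{in1}, \eqref{in2} reads:
\begin{equation}\label{first}
U_t=LV,\qquad U(0)=U_0:=(\phi_0,\nabla u_0-\Id,u_1).
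\end{equation}
Integration by parts gives, for every field $V=(\mu,S,v)\in H^2$:
\begin{equation}\label{diss}
\langle LV,V\rangle=-\|\nabla\mu\|_{L^2}^2.
\end{equation}

Let $P_n$ be the orthogonal projection of $L^2$ onto the frequencies
$|\xi|\leq n$. We approximate \eqref{first} by:
\begin{equation}\label{approx}
U_t=LP_nV,\qquad V=D\eta(U),\qquad U(0)=U_0.
\end{equation}
The map $U\mapsto D\eta(U)$ is Lipschitz on $L^2$, and $LP_n$ is
bounded from $L^2$ to $H^3$. Hence \eqref{approx} is a globally
Lipschitz ordinary differential equation in $H^3$, and it has a
solution $U\in\mathcal C^1([0,\infty);H^3)$.

\begin{lemma}\label{key}
For the solution of \eqref{approx}, put $A=(D^2\eta(U))^{-1}$ and:
$$\E=\sum_{|\alpha|\leq3}\langle A\,\partial^\alpha V,\partial^\alpha V\rangle,
\qquad \D=\|\nabla P_n\mu\|_{H^3}.$$
On any time interval where $\|U\|_{H^3}\leq1$ we have, uniformly in $n$:
\begin{equation}\label{energy}
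\E\simeq\|U\|_{H^3}^2,\qquad \|U_t\|_{H^2}\leq C(\E^{1/2}+\D),\qquad
\E'+\D^2\leq C\E^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} We have $|V|\simeq|U|$. For any first order derivative
$\partial$ in $t$ or $x$, we also have
$\partial V=D^2\eta(U)\partial U$ and $\partial U=A\,\partial V$. By
Lemma \ref{convex}, the functions $D^2\eta$, $(D^2\eta)^{-1}$ and their
first derivatives are admissible as $g$ in \eqref{prod}. Therefore:
\begin{equation}\label{aux}
\begin{gathered}
\|V\|_{H^3}\simeq\|U\|_{H^3}\simeq\E^{1/2},\qquad
\|\nabla A\|_{H^2}\leq C\E^{1/2},\\
\|V_t\|_{H^2}+\|A_t\|_{L^\infty}\leq C\|U_t\|_{H^2}\leq C(\E^{1/2}+\D),
\end{gathered}
\end{equation}
where the last inequality is read from \eqref{approx}. For fixed $n$,
\eqref{comm} with $a=D^2\eta(U)$ and $f=U_t$ shows that $V_t$ is
bounded in $H^3$. So $\E$ is Lipschitz in time, and the product rule
applies to it almost everywhere.

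\smallskip

{\bf 2.} Apply $\partial^\alpha$ to the equation $AV_t=LP_nV$:
$$A\,\partial^\alpha V_t=LP_n\partial^\alpha V-K_\alpha,\qquad
K_\alpha=\partial^\alpha(AV_t)-A\,\partial^\alpha V_t.$$
Test with $2\partial^\alpha V$ and sum over $|\alpha|\leq3$. Since $A$
is symmetric and $LP_n=P_nLP_n$, the identity \eqref{diss} gives:
$$\E'+2\D^2=\sum_{|\alpha|\leq3}
\langle A_t\,\partial^\alpha V-2K_\alpha,\partial^\alpha V\rangle.$$
By \eqref{comm}, $\|K_\alpha\|_{L^2}\leq C\|\nabla A\|_{H^2}\|V_t\|_{H^2}$.
Hence, by \eqref{aux}, the right hand side is at most
$C\E(\E^{1/2}+\D)\leq\D^2+C(\E^{3/2}+\E^2)$. As $\E\leq C$, this proves
\eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{th1}: Existence.}\label{sec3}

{\bf 1.} Denote the solution of \eqref{approx} by $U^n$, and let
$\varepsilon=\|U_0\|_{H^3}$. As long as $t\leq T$ and
$\|U^n\|_{H^3}\leq(1+T)^{-1}$, Lemma \ref{key} gives
$\E'+\D^2\leq C\E/(1+T)$. By Gronwall's inequality,
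$\E(t)+\int_0^t\D^2\leq C\varepsilon^2$, and so:
\begin{equation}\label{unif}
\|U^n(t)\|_{H^3}\leq C_0\varepsilon,\qquad
\int_0^t\|U^n_t\|_{H^2}^2\dd s\leq C(1+T)\varepsilon^2,
\end{equation}
where $C_0\geq1$ depends only on $W$. If $C_0\delta<1$, then
$C_0\varepsilon<(1+T)^{-1}$, and by continuity \eqref{unif} holds on
all of $[0,T]$. Decreasing $\delta$, we also get $|U^n|\leq r/2$ there.

\smallskip

{\bf 2.} By \eqref{unif}, the $U^n$ are uniformly Lipschitz in $x$ and
uniformly $\frac12$-H\"older in $t$. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly on $[0,T]\times\R^3$. Its limit
$U=(\phi,G,v)$ obeys the same bounds, and $U(0)=U_0$. The fields
$D\eta(U^n)$ converge to $V=D\eta(U)$ locally uniformly and are bounded
in $L^2((0,T)\times\R^3)$, so they converge weakly in that space. So do
$P_nD\eta(U^n)$, because the $P_n$ are self-adjoint and tend strongly
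to the identity. Thus $U$ solves \eqref{first}.

Set $u=u_0+\int_0^tv\dd s$. From $G_t=\nabla v$ we get
$\nabla u=\Id+G$, so that $u-\id\in L^\infty(0,T;H^4)$. Moreover
$u_{tt}=\Div S\in L^\infty(0,T;H^2)$, and the regularity of $\phi$ is
contained in \eqref{unif}. By Lemma \ref{convex} (ii), $(u,\phi)$
solves \eqref{dyn}, \eqref{in1}--\eqref{det}. \qed

\section{Proof of Theorem \ref{th1}: Uniqueness.}\label{sec4}

Let $(\bar u,\bar\phi)$ be any solution in the class \eqref{class1}
with the same data, and define $\bar z,\bar U,\bar V$ accordingly.
Since $\bar u_t=u_1+\int_0^t\bar u_{tt}\dd s$, we have
$\bar U,\bar V\in L^\infty(0,T;H^2)$ and $\bar U_t\in L^2(0,T;L^2)$.
The field $\bar z$ is bounded in $H^3$ and continuous in time in $L^2$,
hence continuous in $H^2\subset L^\infty$. Let $[0,\tau]\subset[0,T]$
be the largest interval on which $|\bar z|\leq r$. There
$\bar U_t=L\bar V$.

With $U$ the solution constructed above, consider:
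$$\mathcal H=\eta(\bar U)-\eta(U)-V\cdot(\bar U-U)\simeq|\bar U-U|^2.$$
The chain rule gives:
$$\mathcal H_t=(\bar V-V)\cdot(\bar U_t-U_t)
+U_t\cdot\big(\bar V-V-D^2\eta(U)(\bar U-U)\big).$$
The first term equals $(\bar V-V)\cdot L(\bar V-V)$, so its integral is
nonpositive by \eqref{diss}. The second is at most $C|U_t|\mathcal H$,
since $D^3\eta$ is bounded. Hence:
$$\frac{\mathrm d}{\mathrm dt}\int_{\R^3}\mathcal H\dd x\leq
C\|U_t\|_{H^2}\int_{\R^3}\mathcal H\dd x.$$
By \eqref{unif} and Gronwall's inequality, $\bar U=U$ on $[0,\tau]$. In
particular $|\bar z(\tau)|\leq r/2$, which forces $\tau=T$. Thus
$(\bar u,\bar\phi)=(u,\phi)$. \qed

\section{Proof of Theorem \ref{th2}: The quasi-static problem.}\label{sec5}

Here $W$ is only $\mathcal C^4$. Throughout this section, lengths and
orthogonality in $\R^{10}$ and $\mathbb C^{10}$ refer to the scalar
product defined by $M$, and so do the norms of fields with these
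values. Put $N(z)=z-M^{-1}D\Phi(z)$. By Lemma \ref{convex} (i), $N$ is
$\frac12$-Lipschitz, $N(0)=0$, $DN(0)=0$, and $DN$ is $\mathcal C^2$
with compact support. Under \eqref{near}, the problem \eqref{stat},
\eqref{in2} is the case $f=N(z)$ of the linear problem:
\begin{equation}\label{lin}
\begin{gathered}
\Div S=0,\qquad\phi_t=\Delta\mu,\qquad\phi(0)=\phi_0,\\
\mbox{where }\ (\mu,S)=M(z-f),\qquad z=(\phi,\nabla w).
\end{gathered}
\end{equation}
We write $L^2_T=L^2((0,T)\times\R^3)$ and:
$$\|z\|_X=\|z\|_{L^\infty(\R_+;H^2)}+\|\nabla z\|_{L^2(\R_+;H^2)}.$$

\begin{lemma}\label{linear}
Let $\phi_0\in L^2$, and let $f\in L^2_T$ for every $T>0$. Then
\eqref{lin} has exactly one solution $z=\T(\phi_0,f)$ with
$\phi\in L^2_T$ and $w\in L^2(0,T;L^6)$ for every $T$. It belongs to
$L^2_T$, it is linear in $(\phi_0,f)$, and:
\begin{equation}\label{linest}
\|\T(0,f)\|_{L^2_T}\leq\|f\|_{L^2_T},\qquad
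\|\T(\phi_0,f)\|_X\leq C\big(\|\phi_0\|_{H^2}+\|f\|_X\big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} For $\xi\neq0$, let $Q=Q(\xi)$ be the orthogonal projection
onto $\{(0,a\otimes\xi);\ a\in\mathbb C^3\}$. Let
$e_0=(1,0)\in\R\times\R^{3\times3}$ and $b=e_0-Qe_0$. The first
component of $b$ is $1$ and $|b|\leq|e_0|$, so that:
$$\lambda:=|b|^2|\xi|^2\simeq|\xi|^2.$$
Let $\Pi$ be the orthogonal projection onto $\mathbb Cb$. The ranges of
$Q$ and $\Pi$ are orthogonal, and all these symbols are real and even
in $\xi$.

Fix $t$ and $\phi(t)$. An $L^2$ field $z$ has the form
$(\phi,\nabla w)$ exactly when $(I-Q)\hat z=\hat\phi\,b$, and then
$w$ can be chosen with $\|w\|_{L^6}\leq C\|z\|_{L^2}$. The equation
$\Div S=0$ says that $Q(\hat z-\hat f)=0$. It is therefore solved by:
\begin{equation}\label{ell}
\hat z=\hat\phi\,b+Q\hat f.
\end{equation}
There is no other solution $w\in L^6$. Indeed, the difference of two
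solves a homogeneous system with constant coefficients, whose symbol is
the matrix of the form $a\mapsto|(0,a\otimes\xi)|^2$. This matrix is
invertible for $\xi\neq0$, so the difference is a polynomial in $L^6$,
hence zero.

\smallskip

{\bf 2.} Since $\hat z-\hat f$ is orthogonal to $Qe_0$, \eqref{ell}
gives:
$$\hat\mu=e_0\cdot M(\hat z-\hat f)=b\cdot M(\hat z-\hat f)
=|b|^2\hat\phi-b\cdot M\hat f.$$
The diffusion equation thus becomes
$(\hat\phi\,b)_t=-\lambda(\hat\phi\,b-\Pi\hat f)$, and \eqref{lin} is
equivalent to:
\begin{equation}\label{formula}
\hat z=e^{-\lambda t}\hat\phi_0\,b+Q\hat f+k,\qquad
k(t)=\int_0^t\lambda e^{-\lambda(t-s)}\,\Pi\hat f(s)\dd s.
\end{equation}

{\bf 3.} At each frequency, Young's convolution inequality and the
Cauchy--Schwarz inequality give, for $T\leq\infty$:
$$\int_0^T|k|^2\dd t\leq\int_0^T|\Pi\hat f|^2\dd t,\qquad
\sup_{t<T}|k|^2\leq\frac\lambda2\int_0^T|\hat f|^2\dd t.$$
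The first estimate in \eqref{linest} follows from Plancherel's theorem,
because $k\perp Q\hat f$ and
$|Q\hat f|^2+|\Pi\hat f|^2\leq|\hat f|^2$. For the second, integrate
the two inequalities in $\xi$ with the weights $|\xi|^2(1+|\xi|^2)^2$
and $(1+|\xi|^2)^2$, respectively. This bounds the contribution of $k$
by $C\|f\|_X$. The other two terms of \eqref{formula} are controlled by
$|Q\hat f|\leq|\hat f|$, $e^{-\lambda t}\leq1$ and
$\int_0^\infty|\xi|^2e^{-2\lambda t}\dd t\leq C$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
{\bf 1.} By \eqref{linest}, the map $z\mapsto\T(\phi_0,N(z))$ is a
$\frac12$-contraction of $L^2_T$, for every $T$. Its iterates $z_j$,
starting from $z_0=0$, converge in each $L^2_T$ to its unique fixed
point $z=(\phi,\nabla w)$.

Apply \eqref{prod} to $N(z_j)=\big(\int_0^1DN(sz_j)\dd s\big)z_j$ and
to $\nabla(N(z_j))=DN(z_j)\nabla z_j$. Since $DN(0)=0$, we get
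$\|N(z_j)\|_X\leq C\|z_j\|_X^2$ whenever $\|z_j\|_X\leq1$, and then:
$$\|z_{j+1}\|_X\leq C_1\big(\|\phi_0\|_{H^2}+\|z_j\|_X^2\big),$$
with $C_1\geq1$. If $4C_1^2\delta\leq1$, induction gives
$\|z_j\|_X\leq2C_1\|\phi_0\|_{H^2}$ for all $j$. The limit $z$ inherits
this bound, which implies \eqref{class2} and, for small $\delta$, also
\eqref{near}. By Lemma \ref{convex} (ii), $(u,\phi)$ solves
\eqref{stat}, \eqref{in2}, \eqref{det}.

\smallskip

{\bf 2.} Let $\bar z=(\bar\phi,\nabla\bar w)$ be any solution
satisfying \eqref{class2} and \eqref{near}. The Gagliardo--Nirenberg
inequality
$\|\nabla\bar w\|_{L^3}^2\leq C\|\bar w\|_{L^6}\|\nabla^2\bar w\|_{L^2}$
shows that $\bar z\in L^3((0,T)\times\R^3)$. Since
$|N(\bar z)|^2\leq C|\bar z|^4\leq C|\bar z|^3$, we have
$N(\bar z)\in L^2_T$. By Lemma \ref{linear},
$\bar z=\T(\phi_0,N(\bar z))\in L^2_T$, and so $\bar z=z$. As
$\bar w(t),w(t)\in L^6$, also $\bar w=w$. \qed

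\section{Appendix: Proof of Proposition \ref{prop}.}

{\bf (i)} Choose $c\in\mathcal C^{2,\alpha}(\R)$ with $c(0)=1$,
$\frac12\leq c\leq2$ and $|c'|\leq1$, such that $c''$ is not in $H^1$
on any interval around $0$. For instance, let $c''$ be a nowhere
differentiable Weierstrass function near $0$. Define $h$ by
$h''=c^2-1$, $h(0)=h'(0)=0$, and set:
$$W(\phi,\Id+G)=\tfrac12\phi^2+\tfrac12|G|^2+h(G_{11}).$$
This density is uniformly convex and nonnegative, and it satisfies
\eqref{ass}. The first component $y$ of $w$ obeys:
\begin{equation}\label{wave}
y_{tt}=\Delta y+\partial_1\big(h'(\partial_1y)\big).
\end{equation}

For $0<\varepsilon\leq\frac12$ and $0\leq t\leq1$, define $p(t,x_1)$ by
$x_1=p/\varepsilon+tc(p)$. Then $p_t=-c(p)\partial_1p$. Hence the
conditions $\partial_1\bar y=p$, $\bar y_t=-\int_0^pc$ and
$\bar y(0,0)=0$ define a plane wave solution $\bar y(t,x_1)$ of
\eqref{wave}. Multiply its Cauchy data $\varepsilon x_1^2/2$ and
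$-\int_0^{\varepsilon x_1}c$ by a fixed cut-off function equal to $1$
on the unit ball. This gives data for $y$ of size $O(\varepsilon)$ in
$H^4\times H^3$. Let the remaining data for $w$ and $\phi$ be zero.

Suppose that a solution in the class \eqref{class1} exists. Then
$d=y-\bar y$ satisfies:
$$d_{tt}=\partial_1(a\,\partial_1d)+\partial_2^2d+\partial_3^2d,\qquad
a=\int_0^1c(p+s\,\partial_1d)^2\dd s\in[\tfrac14,4].$$
Interpolation between $y\in L^2(0,T;H^4)$ and $y_{tt}\in L^2(0,T;H^2)$
gives $y_t\in L^2(0,T;H^3)$, so $\|a_t\|_{L^\infty}$ is integrable in
time. The integral of
$d_t^2+a(\partial_1d)^2+(\partial_2d)^2+(\partial_3d)^2$ over the ball
$|x|<1-2t$ vanishes at $t=0$, and its derivative is at most
$4\|a_t\|_{L^\infty}$ times the integral itself. So $d=0$ in this cone.

Consequently, for almost every small $t>0$, the $\mathcal C^2$
diffeomorphism $p(t,\cdot)$ is of class $H^3$ near its zero $x_1=t$.
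But $tc''(p)=-\partial_1^2p/(\partial_1p)^3$, so $c''$ is $H^1$ near
$0$. This is a contradiction.

\medskip

{\bf (ii)} Take $\beta\in\mathcal C^\infty(\R)$ supported in $[1,3]$,
convex on $(-\infty,2]$ and positive on $(1,2]$. Take a radial
$\psi\in\mathcal C_c^\infty(\R^3)$ with $0\leq\psi<2$ and $\psi(0)>1$.
The field $G_0=\nabla^2\Delta^{-1}\beta(\psi)$ is continuous and tends
to $0$ at infinity. It vanishes nowhere, since one of its eigenvalues
at $x$ is a third of the mean of $\beta(\psi)$ over the ball
$B(0,|x|)$. Multiplying $\beta$ by a small constant, we may assume
$|G_0|\leq\frac12$. Let $4\kappa>0$ be the minimum of $|G_0|$ on
$\{\psi\geq1\}$. The values of $\psi$ below $1$ do not affect $G_0$, so
we may also arrange that $\psi>\frac12$ wherever $|G_0|>\kappa$.

Let $\theta(G)$ be smooth, equal to $0$ for $|G|\leq2\kappa$ and to $1$
for $|G|\geq3\kappa$. With $\beta_n(\phi)=\beta(8^n\phi)$, set:
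$$W(\phi,\Id+G)=\tfrac12\phi^2+
\tfrac12\Big|G-\theta(G)\sum_{n\geq1}\beta_n(\phi)\,\Id\Big|^2.$$
For $|G|\leq2\kappa$ this equals $\frac12\phi^2+\frac12|G|^2$. So
\eqref{ass} holds, and $u=\id$ together with the heat flow of
$\phi_0=8^{-n}\psi$ is one solution.

In a neighborhood of the closure of the range of $(\phi_0,G_0)$ we have:
\begin{equation}\label{Wn}
W(\phi,\Id+G)=\tfrac12\phi^2+\tfrac12|G-\beta_n(\phi)\,\Id|^2.
\end{equation}
Indeed, near the values taken where $\psi\geq1$, we have $\theta=1$ and
only $\beta_n$ contributes. Where $\frac12<\psi<1$, all the $\beta_m$
vanish nearby. Where $\psi\leq\frac12$, both $\theta$ and $\beta_n$
vanish nearby. For the density \eqref{Wn}, the system \eqref{stat} is
satisfied if:
$$w=\nabla\Delta^{-1}\beta_n(\phi),\qquad
\phi_t=\Delta\big(\phi+2\beta_n(\phi)\beta_n'(\phi)\big).$$
The second equation has the form $\phi_t=\Div(m(\phi)\nabla\phi)$, with
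$m$ smooth and $m\geq1$ for $8^n\phi<2$. Such an equation, with smooth
compactly supported data in this range, has a solution in
$\mathcal C([0,\tau];H^3)$ for some $\tau>0$ \cite[Chapter 15]{Tay}. For
small $\tau$, the field $(\phi,\nabla w)$ stays where \eqref{Wn} holds,
and $|\nabla w|<1$. For $t>\tau$, continue with $u=\id$ and the heat
flow of $\phi(\tau)$. This is a second solution in the class
\eqref{class2}, and $\|\phi_0\|_{H^2}\to0$ as $n\to\infty$. \qed

\end{document}
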